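\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\din}{\delta^{in}}
\newcommand{\dout}{\delta^{out}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\reach}{\rightsquigarrow}

\title{Ternary Trees as Large as the Longest Directed Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the longest path problem in directed graphs when the solution is allowed to branch. Without branching, the problem is $\NP$-hard to approximate within a factor of $n^{1-\eps}$, and known efficient algorithms guarantee only polylogarithmic length.

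We give a deterministic polynomial-time algorithm that finds, in every directed graph, an out-tree with at most three children per vertex that has \emph{at least as many vertices as the longest path}. The same holds for arbitrary nonnegative vertex weights. This answers a question of Chandrasekaran, Grigorescu, Istrate, Kulkarni, Lin and Zhu, who asked whether some constant degree suffices to reach some constant fraction of the longest path. Three children is also the bound that the algorithm of Bansal, Khandekar and Nagarajan achieves when the graph is promised to be Hamiltonian. Our algorithm rests on a structural theorem for the extreme points of the cut relaxation of longest path.

We also show that the guarantee does not extend from paths to binary trees. Unless $\PP=\NP$, the maximum binary tree problem has no bicriteria approximation with constant degree and constant loss in size, even in directed acyclic graphs.
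\end{abstract}

\section{Introduction}

Finding a longest path in a directed graph is among the least approximable of the classical graph problems. For every $\eps>0$, it is $\NP$-hard to find a path with $n^{\eps}$ vertices in an $n$-vertex digraph, even if the digraph is known to be Hamiltonian \cite{BHK04}. A path is a rooted tree in which every vertex has at most one child, so this is a statement about a degree constraint. In network design, degree constraints that are hard to meet exactly can often be met after a small violation \cite{FR94,LNSS09,BKN09,SL15}. In this work, we ask whether the longest path problem behaves in the same way.

Our first motivation is a question of Chandrasekaran, Grigorescu, Istrate, Kulkarni, Lin and Zhu \cite{CGIKLZ}. They introduced the \emph{maximum binary tree problem} (MBT), which asks for a largest binary tree in a given graph, and showed that it has no constant-factor approximation unless $\PP=\NP$. They then asked whether MBT admits bicriteria approximations, and singled out the following case. Suppose that a directed or undirected graph has a path with $k$ vertices. Are there constants $c_1,c_2$ such that a tree of degree at most $c_1$ with at least $k/c_2$ vertices can be found efficiently?

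Our second motivation is to understand degree-constrained problems in which the algorithm has to choose the vertex set. If the hidden path is Hamiltonian, then the vertex set is known, and the algorithm of Bansal, Khandekar and Nagarajan \cite{BKN09} finds a spanning out-tree with at most three children per vertex. If the path is not Hamiltonian, then the graph may have no spanning tree of small degree, and the algorithm must decide what to leave out. For general out-trees this choice is as hard as set cover \cite{KKN13}. We show that, when the benchmark is a path, the choice can be made with no loss in size and with the same bound of three children.

We now fix the terminology. An \emph{out-tree} of a digraph $G$ is a subgraph $T$ with a root $r$ such that $r$ has in-degree zero in $T$, all other vertices have in-degree one, and all vertices are reachable from $r$ in $T$. It is \emph{$d$-ary} if its out-degrees are at most $d$. We say \emph{binary} for $d=2$ and \emph{ternary} for $d=3$. Paths are simple, and the \emph{size} of a path or tree is its number of vertices. Trees in \cite{CGIKLZ} are oriented towards the root; reversing all arcs translates between the two conventions.

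\subsection{Related work}

Color-coding \cite{AYZ95} finds a directed path of size $\Omega(\min\{k,\log n\})$, where $k$ is the size of a longest path. Matsakis and Vesel\'y \cite{MV26} recently improved this to $\Omega(\min\{k,\log n\log k/\log\log n\})$. They also explain how the reduction of Bj\"orklund, Husfeldt and Khanna \cite{BHK04} rules out $\log^{2+\eps}n$, even in Hamiltonian digraphs, under the Satisfiability Hypothesis.

Degree-constrained \emph{spanning} trees are much better understood. In undirected graphs, F\"urer and Raghavachari \cite{FR94} exceed the optimal degree by at most one, and Singh and Lau \cite{SL15} do so at optimal cost. In directed graphs, Bansal et al.\ \cite{BKN09} exceed the out-degree bounds by at most two. The last two results use iterative relaxation, which grew out of Jain's iterative rounding \cite{Jain01}; see also \cite{LNSS09}.

For trees that must contain $k$ terminals of the algorithm's choice, Khandekar, Kortsarz and Nutov \cite{KKN13} approximate the optimal out-degree $\Delta^*$ within a factor of $O(\sqrt{(k\log k)/\Delta^*})$. In a digraph with a path of size $k$, this gives a tree of size $k$ and out-degree $O(\sqrt{k\log k})$. They prove a logarithmic lower bound for directed graphs, and for undirected graphs under an additional diameter constraint. Kortsarz and Nutov \cite{KN19} study the undirected problem through group Steiner trees. Guo et al.\ \cite{GKLLVX} obtain polylogarithmic degree violation for directed Steiner trees in quasi-polynomial time.

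The linear program that we use is a standard cut relaxation. Relaxations of this kind have been combined with splitting-off, and with the arborescence packing theorem of Bang-Jensen, Frank and Jackson \cite{BFJ95}, in work on orienteering, latency and prize-collecting tours \cite{NR11,PS15,BN23}. The packing theorem turns a fractional solution into a distribution over trees, but it does not bound the degrees of these trees.

\subsection{Our contributions}

\subsubsection{Algorithmic results}

\noindent\textbf{Directed graphs.}
The following is our main result. The weight of a path, walk or tree is the total weight of its distinct vertices.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that takes a digraph $G=(V,E)$, a root $r\in V$ and weights $w\colon V\to\mathbb{Q}_{\ge0}$, and outputs a ternary out-tree rooted at $r$ whose weight is at least that of every path starting at $r$.
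\end{theorem}

With unit weights and all choices of the root, we obtain a ternary out-tree that is at least as large as the longest path. An undirected graph can be handled by replacing each edge with two opposite arcs. So the question above has a positive answer in both settings, with total degree $c_1=4$ and with $c_2=1$. By \cite{BHK04}, the number three in Theorem~\ref{thm:main} cannot be replaced by one. We do not determine whether it can be replaced by two, but we do obtain binary trees of polynomial size.

\begin{corollary}\label{cor:binary}
In a digraph that has a path of size $k$, a binary out-tree of size at least $k^{\log_3 2}\ge k^{0.63}$ can be found in polynomial time.
\end{corollary}

\noindent\textbf{Walks and undirected trees.}
Theorem~\ref{thm:main} extends from paths to walks that repeat vertices a bounded number of times. As a by-product, it applies to all bounded-degree trees in undirected graphs.

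\begin{corollary}\label{cor:walks}
Let $G$ be an $n$-vertex graph with weights $w\colon V\to\mathbb{Q}_{\ge0}$ and bounds $b\colon V\to\{1,\dots,n\}$. The following can be found in polynomial time.
\begin{enumerate}
\item If $G$ is directed: an out-tree with out-degree at most $3b(v)$ at each $v$, whose weight is at least that of every walk that visits each $v$ at most $b(v)$ times.
\item If $G$ is undirected: a tree with degree at most $3b(v)+1$ at each $v$, whose weight is at least that of every tree with degree at most $b(v)$ at each $v$.
\end{enumerate}
\end{corollary}

\subsubsection{Inapproximability results}

In directed graphs, no constant degree is enough to compete with binary trees. This settles the general bicriteria question of \cite{CGIKLZ} for directed graphs in the negative.

\begin{theorem}\label{thm:hard}
Fix an integer $d\ge2$ and a real $c\ge1$. Unless $\PP=\NP$, no polynomial-time algorithm finds, in every directed acyclic graph (DAG), a $d$-ary out-tree whose size is at least $1/c$ times the size of a maximum binary out-tree.
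\end{theorem}

Table~\ref{tab:summary} places these results next to the earlier ones.

\begin{table}[ht]
\centering\small
\def\arraystretch{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Benchmark of size $k$} & \textbf{Out-degree allowed} & \textbf{Size in polynomial time} & \textbf{Source}\\
\hline
Hamiltonian path & $1$ & $k^{\eps}$ is $\NP$-hard & \cite{BHK04}\\
Hamiltonian path & $3$ & $k$ & \cite{BKN09}\\
\hline
Any path & $1$ & $\Omega(\min\{k,\frac{\log n\log k}{\log\log n}\})$ & \cite{MV26}\\
Any path & $O(\sqrt{k\log k})$ & $k$ & \cite{KKN13}\\
Any path & $3$ & $k$ & Thm~\ref{thm:main}\\
Any path & $2$ & $k^{0.63}$ & Cor~\ref{cor:binary}\\
\hline
Binary tree in a DAG & $2$ & $\Omega(k)$ is $\NP$-hard & \cite{CGIKLZ}\\
Binary tree in a DAG & any constant & $\Omega(k)$ is $\NP$-hard & Thm~\ref{thm:hard}\\
\hline
\end{tabular}
\caption{Bounded-degree out-trees in $n$-vertex digraphs.}
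\label{tab:summary}
\end{table}

\subsection{Proof techniques}

\subsubsection{Algorithmic results}

We relax a path to a unit flow in which the flow through each vertex, called its \emph{throughput}, is at most its connectivity from the root. In the spanning case all throughputs are one, and iterative relaxation can be applied directly. Here they can be tiny and can take many different values, and we cannot afford to round them. Our algorithm never rounds a variable. It simplifies the instance by two operations, neither of which decreases the value of the LP.

\medskip\noindent\textbf{Releasing a vertex.}
If at most three arcs leave a vertex in the support of the LP solution, then we commit to all of them, however small their values, and discard its other outgoing arcs. We call such a vertex \emph{free}. A vertex that is not yet free is a \emph{hub}.

\medskip\noindent\textbf{Eliminating a vertex.}
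Suppose that a free vertex $u$ has an arc to a free vertex $v$, and that the throughput of $u$ is at least that of $v$. A tree that reaches $u$ can reach $v$ at no further cost in degree. So we move the weight of $v$ to $u$, which does not decrease the objective. Now $v$ has no weight, and its outgoing arcs have been paid for. We remove it by splitting off. This step uses the fact that the LP solution is a circulation, and it is the reason that paths are easier than binary trees.

\medskip\noindent\textbf{One operation always applies.}
This is our main technical contribution. If neither operation applies, then every hub has at least four outgoing arcs, and throughput strictly increases along arcs between free vertices. We count the tight constraints of an extreme point using a laminar family, as in \cite{Jain01}. The difficulty is that the family can be much larger than the number of hubs, since it may contain long chains of sets that differ only in free vertices. We group the sets by their cut value. Within a group, the free vertices of maximum throughput send no flow to the other free vertices of the group, so flow conservation limits their number. This shows that the tight constraints use up fewer than three degrees of freedom per hub, beyond those that the free vertices supply. Each hub supplies at least three, so the point is not extreme.

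\subsubsection{Inapproximability results}

We encode set cover in a DAG so that allowing $d$ children amounts to allowing $d$ times as many sets. We then compose the DAG with itself, in the spirit of the self-improving reductions of \cite{KMR97,CGIKLZ}. The composition reduces the loss in size and leaves the degree bound unchanged.

\subsection{Organization}

Section~\ref{sec:extreme} proves the structural theorem for extreme points. Section~\ref{sec:algorithm} presents the algorithm and proves Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Section~\ref{sec:open} lists open problems.

\subsection{Preliminaries}

\paragraph{Circulations.}
Input digraphs have no loops or parallel arcs; opposite arcs are allowed. For a vertex set $U$, we write $\din(U)$ and $\dout(U)$ for the sets of arcs entering and leaving $U$. A real vector $z$ on the arcs is a \emph{circulation} if $z(\din(v))=z(\dout(v))$ for every vertex $v$. Its entries may be negative. For a circulation $z$, we write
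\[
z[U]:=z(\din(U))=z(\dout(U)),\qquad z[v]:=z[\{v\}].
\]
Let $A(X,Y)$ be the set of arcs with one end in $X$ and the other in $Y$, in either direction. Since $2z[U]=z(A(U,\overline U))$, the usual identities for undirected cuts give
\begin{align}
z[S]+z[U]&=z[S\cap U]+z[S\cup U]+z\bigl(A(S\setminus U,\,U\setminus S)\bigr),\label{eq:sub}\\
z[S]+z[U]&=z[S\setminus U]+z[U\setminus S]+z\bigl(A(S\cap U,\,\overline{S\cup U})\bigr).\label{eq:posi}
\end{align}
In a weakly connected digraph with $n$ vertices and $m$ arcs, the circulations form a vector space of dimension $m-n+1$.

\paragraph{Laminar families.}
Sets $S$ and $U$ \emph{cross} if $S\cap U$, $S\setminus U$ and $U\setminus S$ are all nonempty. A family is \emph{laminar} if no two of its members cross. We use the following standard fact \cite{Jain01}. If $S$ crosses a member $U$ of a laminar family, then each of $S\cap U$, $S\cup U$, $S\setminus U$ and $U\setminus S$ crosses fewer members than $S$ does. Indeed, none of the four crosses $U$, and any member that crosses one of them also crosses $S$.

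\paragraph{Splitting off.}
A directed multigraph is \emph{Eulerian} if in-degree equals out-degree at every vertex. To \emph{split off} arcs $(a,v)$ and $(v,b)$ is to replace them by one arc $(a,b)$, which is discarded if $a=b$.

\begin{theorem}[Frank \cite{Frank89}, Jackson \cite{Jackson88}]\label{thm:split}
Let $v$ be a vertex of an Eulerian directed multigraph. The arcs at $v$ can be split off in pairs until $v$ is isolated, so that for all distinct $a,b\ne v$ the maximum number of arc-disjoint paths from $a$ to $b$ is unchanged.
\end{theorem}

\section{Structural properties of extreme points}\label{sec:extreme}

\subsection{An LP for paths}

A \emph{network} is a digraph $H=(N\cup\{s\},A)$ with a distinguished \emph{source} $s\notin N$. We call its vertices \emph{nodes}, to distinguish them from the vertices of the input graph. For weights $\omega\colon N\cup\{s\}\to\mathbb{Q}_{\ge0}$, let $\LP(H,\omega)$ be the following program.
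\begin{align}
\text{maximize}\quad &\omega(s)+\sum_{v\in N}\omega(v)\,x[v]\notag\\
\text{subject to}\quad &x\in\mathbb{R}_{\ge0}^A\text{ is a circulation},\qquad x[s]\le1,\notag\\
&x[U]\ge x[v]\qquad\text{for all } v\in U\subseteq N.\label{eq:cut}
\end{align}
We call $x[v]$ the \emph{throughput} of $v$. Taking $U=N$ gives $x[v]\le x[s]\le1$, so the feasible region is a polytope. It contains the zero vector and the incidence vector of every directed cycle through $s$. Constraints \eqref{eq:cut} can be separated with one minimum cut computation per node. Hence an optimal extreme point can be found in polynomial time \cite{GLS88}.

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:extreme}
Let $H$ be a network in which $N$ is nonempty and contains no isolated node. Let $x$ be an extreme point of $\LP(H,\omega)$ that is positive on every arc. For every partition $N=W\cup F$, where either part may be empty, at least one of the following holds.
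\begin{enumerate}[label=(\roman*)]
\item Some node of $W$ has out-degree at most $3$ in $H$.
\item There is an arc $(u,v)$ with $u\in F\cup\{s\}$, $v\in F$ and $x[u]\ge x[v]$.
\end{enumerate}
\end{theorem}

Assume throughout the section that both (i) and (ii) fail. We call the nodes of $W$ \emph{hubs} and the nodes of $F$ \emph{free}.

Every node of $N$ has positive throughput. By \eqref{eq:cut}, every node is then reachable from $s$, so $H$ is weakly connected. An arc leaving $s$ cannot end in $F$, because it would satisfy (ii). Hence $W\ne\varnothing$.

Let $d^+(v)\ge1$ be the out-degree of a node $v$, and define the \emph{excess} of $X\subseteq N$ as
\[
\ex(X):=\sum_{v\in X}\bigl(d^+(v)-1\bigr).
\]
Since (i) fails, the space of circulations on $H$ has dimension
\begin{equation}\label{eq:dim}
|A|-|N|\;=\;d^+(s)+\ex(N)\;\ge\;1+3|W|+\ex(F).
\end{equation}
We will show that the tight cut constraints of $x$ have rank at most $3|W|+\ex(F)-2$ on this space.

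\subsection{A laminar system of equations}

A nonempty set $U\subseteq N$ is \emph{tight} if $x[U]=x[v]$ for some $v\in U$. Such a node $v$ is a \emph{center} of $U$. By \eqref{eq:cut}, the centers of a tight set are exactly its nodes of maximum throughput. Since (ii) fails, throughput strictly increases along arcs between free nodes. Therefore:
\begin{equation}\label{eq:mono}
\text{a free center of a tight set $U$ has no arc to a free node of $U$.}
\end{equation}

Fix an inclusion-wise maximal laminar family $\cL$ of tight sets. It contains all singletons of $N$. We view $\cL$ as a forest, in which the \emph{parent} of a member is the smallest member strictly containing it. The children of a non-singleton member partition it.

If $C$ is a child of $U$, then $x[C]\le x[U]$, because each value is the maximum throughput in the corresponding set. We call $C$ \emph{level} if $x[C]=x[U]$. With a level member $C$ and its parent $U$ we associate the following equation on circulations $z$:
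\[
\Eq(C):\qquad z[C]=z[U].
\]
Note that if $v$ is a center of $U\in\cL$, then every $C\in\cL$ with $v\in C\subsetneq U$ is level.

\begin{lemma}\label{lem:uncross}
Let $z$ be a circulation that satisfies $\Eq(C)$ for every level $C\in\cL$. Then $z[S]=z[v]$ for every tight set $S$ and every center $v$ of $S$.
\end{lemma}

\begin{proof}
If $S\in\cL$, apply the equations along the chain of members from $\{v\}$ to $S$.

Suppose that the lemma fails, and choose a counterexample $(S,v)$ in which $S$ crosses as few members of $\cL$ as possible. Since $S\notin\cL$ and $\cL$ is maximal, $S$ crosses some $U\in\cL$. Let $u$ be a center of $U$. We choose two sets $S_1,S_2$ as follows.
\begin{enumerate}
\item If $u$ or $v$ lies in $S\cap U$, let $S_1:=S\cap U$ and $S_2:=S\cup U$, and use identity \eqref{eq:sub}.
\item Otherwise $v\in S\setminus U$ and $u\in U\setminus S$. Let $S_1:=S\setminus U$ and $S_2:=U\setminus S$, and use identity \eqref{eq:posi}.
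\end{enumerate}
In either case we can order $u,v$ as $a_1,a_2$ so that $a_1\in S_1$ and $a_2\in S_2$. Let $A'$ be the arc set in the last term of the identity. By \eqref{eq:cut},
\[
x[v]+x[u]=x[S]+x[U]=x[S_1]+x[S_2]+x(A')\ge x[a_1]+x[a_2]+x(A').
\]
Thus $S_i$ is tight with center $a_i$ for $i=1,2$, and $x(A')=0$. Since $x$ is positive on all arcs, $A'$ is empty. Both $S_1$ and $S_2$ cross fewer members of $\cL$ than $S$ does, so $z[S_i]=z[a_i]$. The same identity, applied to $z$, now gives $z[S]+z[U]=z[v]+z[u]$. As $z[U]=z[u]$, we get $z[S]=z[v]$, a contradiction.
\end{proof}

A member of $\cL$ is \emph{heavy} if it contains a hub, and \emph{light} otherwise. The next lemma shows that a light member behaves like a single node.

\begin{lemma}\label{lem:light}
If $v$ is a center of a light member $U$, then $z[U]=z[v]$ for every circulation $z$. Consequently, if a level member $C$ has a light parent, then every circulation satisfies $\Eq(C)$.
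\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $\dout(v)\subseteq\dout(U)$. These two arc sets have the same $x$-value and $x$ is positive, so they are equal. This proves the first statement. For the second, take a center $v$ of $C$. It is also a center of the parent, so both sides of $\Eq(C)$ equal $z[v]$.
\end{proof}

\subsection{Counting the equations}

It remains to count the equations $\Eq(C)$ in which the parent of $C$ is heavy. Join each level heavy member to its parent, and call the connected components of the resulting forest on the heavy members \emph{classes}.

Fix a class $\cQ$. It has a largest member $T$, its \emph{top}, and all its members $U$ have the same value $x[U]=\eta>0$. We use the following notation.
\begin{itemize}
\item $\{h_1\},\dots,\{h_p\}$ are the singletons in $\cQ$. Each $h_i$ is a hub of throughput $\eta$.
\item $T_1,\dots,T_t$ are the heavy children of members of $\cQ$ that are not level. Each is the top of another class and has $x[T_i]<\eta$.
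\item $X\subseteq F$ is the union of the light children of members of $\cQ$. Thus $T$ is the disjoint union of $X$, the sets $\{h_i\}$ and the sets $T_i$.
\item $C_1,\dots,C_q$ are the light children of members of $\cQ$ that are level. We fix a center $v_j$ of $C_j$, so $v_j\in X$ and $x[v_j]=\eta$. We call $C_j$ a \emph{fork} if $d^+(v_j)\ge2$.
\end{itemize}
The \emph{equations of $\cQ$} are the \emph{heavy equations} $\Eq(C)$ for $C\in\cQ\setminus\{T\}$, together with $\Eq(C_1),\dots,\Eq(C_q)$. The heavy equations say that $z[U]=z[T]$ for all $U\in\cQ$. Given these, $\Eq(C_j)$ says that $z[v_j]=z[T]$, by Lemma~\ref{lem:light}. Implications between equations are always understood on the space of circulations.

\begin{lemma}\label{lem:class}
The equations of $\cQ$ are implied by at most $\ex(X)+3p+2t-2$ of them.
\end{lemma}

We need three claims. The first one uses flow conservation to bound $q$.

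\begin{claim}\label{claim:flow}
Either $q\le p+t$, or $t=0$ and $q=p+1$. In the second case, $\Eq(C_q)$ follows from the other equations of $\cQ$.
\end{claim}

\begin{proof}
Each $v_j$ is a free center of $T$. By \eqref{eq:mono}, all arcs leaving $v_j$ leave $X$. An arc entering $X$ either enters $T$, or leaves some $h_i$, or leaves some $T_i$. Hence
\[
q\eta\;\le\;x[X]\;\le\;x[T]+\sum_{i=1}^p x[h_i]+\sum_{i=1}^t x[T_i]\;\le\;(1+p+t)\eta.
\]
The last inequality is strict if $t>0$. This proves the first statement.

If $t=0$ and $q=p+1$, then equality holds throughout. Since $x$ is positive, $\dout(X)$ is the disjoint union of the sets $\dout(v_j)$, and $\din(X)$ is the disjoint union of $\din(T)$ and the sets $\dout(h_i)$. So every circulation $z$ satisfies
\[
\sum_{j=1}^q z[v_j]=z[T]+\sum_{i=1}^p z[h_i].
\]
Under the heavy equations, the right-hand side is $q\,z[T]$. If also $z[v_j]=z[T]$ for all $j<q$, then $z[v_q]=z[T]$.
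\end{proof}

\begin{claim}\label{claim:nonfork}
If $C_j$ is not a fork, then $\Eq(C_j)$ follows from the heavy equations of $\cQ$.
\end{claim}

\begin{proof}
Let $U$ be the parent of $C_j$, and let $(v_j,a)$ be the only arc leaving $v_j$. Its $x$-value is $\eta$.

If $a\notin U$, then this is the only arc leaving $U$, because $x[U]=\eta$. So $z[v_j]=z[U]$ for every circulation $z$.

If $a\in U$, then $a$ is a hub by \eqref{eq:mono}. Moreover $\eta\le x[a]\le x[U]=\eta$. So $a$ is a center of $U$, and $(v_j,a)$ is the only arc entering $a$. Hence $\{a\}\in\cQ$ and $z[v_j]=z[a]$ for every circulation $z$. The heavy equations give $z[a]=z[U]$.
\end{proof}

A \emph{link} is a member of $\cQ$ that has exactly one heavy child. If $U$ is a link with heavy child $K$, then $U\setminus K$ is the union of the light children of $U$. So the sets $U\setminus K$, over all links, are disjoint subsets of $X$.

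\begin{claim}\label{claim:link}
Let $U$ be a link whose heavy child $K$ is level. If $\ex(U\setminus K)=0$, then every circulation satisfies $\Eq(K)$.
\end{claim}

\begin{proof}
Every node of $U\setminus K$ has exactly one outgoing arc. Let $U'$ consist of $K$ and those nodes of $U\setminus K$ that have a path to $K$ inside $U$. The outgoing arc of each node of $U'\setminus K$ ends in $U'$, so $\dout(U')\subseteq\dout(K)$. No arc goes from $U\setminus U'$ to $U'$, so $\din(U')\subseteq\din(U)$.

Since $U'$ contains a center of $K$, constraint \eqref{eq:cut} gives $x[U']\ge\eta=x[K]=x[U]$. As $x$ is positive, both inclusions are equalities. Thus $z[K]=z[U']=z[U]$ for every circulation $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
Call a link $U$ \emph{plain} if its heavy child $K$ is level and none of its children is a fork. Let $\ell_0$ be the number of plain links with $\ex(U\setminus K)=0$, let $\ell_1$ be the number of other plain links, and let $\ell_2$ be the number of links that are not plain. Let $f$ be the number of forks.

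Every non-singleton member of $\cQ$ has a heavy child. So the members of $\cQ$, together with $T_1,\dots,T_t$, form a rooted tree with $p+t$ leaves. At most $p+t-1$ vertices of this tree have two or more children. Therefore
\[
|\cQ|\le p+(p+t-1)+\ell_0+\ell_1+\ell_2.
\]
There are $|\cQ|-1$ heavy equations, and Claim~\ref{claim:link} lets us discard $\ell_0$ of them. By Claim~\ref{claim:nonfork}, we need to keep $\Eq(C_j)$ only if $C_j$ is a fork. This leaves at most $2p+t-2+\ell_1+\ell_2+f$ equations.

The chosen center of each fork contributes at least one to $\ex(X)$. So does the set $U\setminus K$ of each link counted by $\ell_1$, and these sets are disjoint from all forks. Hence $f+\ell_1\le\ex(X)$, and the number of remaining equations is at most
\begin{equation}\label{eq:count}
\ex(X)+2p+t-2+\ell_2.
\end{equation}

A link that is not plain has some $C_j$ as a child. Indeed, either it has a fork as a child, or its heavy child is not level, in which case its centers lie in light children. So $\ell_2\le q$. If $\ell_2\le p+t$, then \eqref{eq:count} proves the lemma.

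Otherwise, Claim~\ref{claim:flow} gives $t=0$ and $\ell_2=q=p+1$. Since $t=0$, the heavy child of every link is level. So each link that is not plain has a fork as a child, and all of $C_1,\dots,C_q$ are forks. We have therefore kept all of $\Eq(C_1),\dots,\Eq(C_q)$, and Claim~\ref{claim:flow} lets us discard the last one. By \eqref{eq:count}, at most $\ex(X)+3p-2$ equations remain, as required.
\end{proof}

We can now finish the proof of the structural theorem.

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
Let $\kappa$ be the number of classes. Since $W\ne\varnothing$, we have $\kappa\ge1$. We sum the bound of Lemma~\ref{lem:class} over all classes. The sets $X$ are disjoint subsets of $F$, and the numbers $p$ sum to $|W|$. The numbers $t$ sum to at most $\kappa-1$, because they count the tops that have a parent, and a maximal heavy member has none. Together with Lemma~\ref{lem:light}, this shows that all equations $\Eq(C)$ are implied by at most
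\[
\ex(F)+3|W|+2(\kappa-1)-2\kappa=\ex(F)+3|W|-2
\]
of them.

By \eqref{eq:dim}, the circulations that satisfy all these equations form a space of dimension at least three. This space contains a vector $z\ne0$ with $z[s]=0$. By Lemma~\ref{lem:uncross}, every constraint \eqref{eq:cut} that is tight for $x$ holds with equality for $z$. Since $x$ is positive on all arcs, both $x+\eps z$ and $x-\eps z$ are feasible for sufficiently small $\eps>0$. This contradicts the assumption that $x$ is an extreme point.
\end{proof}

\section{An efficient algorithm for ternary trees}\label{sec:algorithm}

\subsection{The algorithm}

Let $G=(V,E)$, $r$ and $w$ be the input, and let $s$ be a new vertex. The algorithm maintains the following objects:
\begin{itemize}
\item a network $H=(N\cup\{s\},A)$ with $N\subseteq V$, and a set $W\subseteq N$ of hubs;
\item a set $R\subseteq E\cup\{(s,r)\}$ of \emph{committed} arcs, which only grows;
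\item a \emph{bag} $B(v)\subseteq V$ for each $v\in N\cup\{s\}$, which defines the weight $\omega(v):=w(B(v))$.
\end{itemize}
We write $a\reach b$ if $a=b$ or $R$ contains a path from $a$ to $b$. The arcs of $H$ need not be arcs of $G$. Their meaning is given by the following invariants.
\begin{enumerate}[label=(I\arabic*)]
\item Every vertex of $G$ is the tail of at most three committed arcs, and no hub is the tail of a committed arc.
\item Let $(a,b)\in A$ with $b\ne s$. If $a\notin W$, then $a\reach b$. If $a\in W$, then we store a \emph{witness} for $(a,b)$, which is an arc $(a,a')\in E$ with $a'\reach b$.
\item The bags are pairwise disjoint, and $v\reach a$ for every $a\in B(v)$.
\end{enumerate}

\begin{center}
\fbox{\parbox{0.93\textwidth}{
{\centering\textsc{TernaryTree}$(G,r,w)$\par}
\medskip
Set $N:=V$, $W:=V$, $A:=E\cup\{(s,r)\}\cup\{(v,s):v\in V\}$ and $R:=\{(s,r)\}$.
Set $B(s):=\varnothing$ and $B(v):=\{v\}$ for $v\in V$. Each arc of $E$ is its own witness.

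\smallskip
While $N\ne\varnothing$:
\begin{enumerate}
\item \emph{Solve.} Compute an optimal extreme point $x$ of $\LP(H,\omega)$. Delete all arcs $e$ with $x_e=0$. Delete all isolated nodes from $N$ and $W$, and discard their bags. If $N=\varnothing$, leave the loop.
\item \emph{Release.} If some hub $h$ has out-degree at most $3$ in $H$, add the witnesses of its arcs into $N$ to $R$, and remove $h$ from $W$.
\item \emph{Eliminate.} Otherwise, choose an arc $(u,v)$ with $u\notin W$, $v\in N\setminus W$ and $x[u]\ge x[v]$. Add $B(v)$ to $B(u)$. For all arcs $(a,v)$ and $(v,b)$ with $a\ne b$, add the arc $(a,b)$ unless it is already present. If $a$ is a hub and $b\neq s$, the new arc inherits the witness of $(a,v)$. Delete $v$.
\end{enumerate}
Output a breadth-first search tree from $r$ in the digraph $(V,R\cap E)$.
}}
\end{center}

\begin{lemma}\label{lem:terminate}
The algorithm is well defined, maintains (I1)--(I3), and runs in polynomial time.
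\end{lemma}

\begin{proof}
The invariants hold initially, and the deletions in Step~1 preserve them. The feasible region after these deletions is identified with the face of the old region on which the deleted arcs are zero. So the restriction of $x$ is an optimal extreme point of the new program, and it is positive on all arcs. If Step~2 does not apply, then Theorem~\ref{thm:extreme}, with $F=N\setminus W$, provides the arc needed in Step~3.

Step~2 commits at most three arcs, all with tail $h$. No node becomes a hub again, so (I1) holds. Once the witnesses are committed, $h\reach b$ for every arc $(h,b)$ with $b\ne s$, so (I2) holds. The bags do not change.

In Step~3, we have $u\reach v$ by (I2), so (I3) is preserved. Consider a new arc $(a,b)$ with $b\ne s$. Since $v\notin W$, we have $v\reach b$. If $a\notin W$, then $a\reach v\reach b$. If $a\in W$ and $(a,a')$ is the witness of $(a,v)$, then $a'\reach v\reach b$. So (I2) holds. The set $R$ does not change.

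Every iteration decreases $|N|+|W|$, so there are at most $2|V|$ iterations. Each one solves an LP on at most $|V|+1$ nodes, whose weights are sums of input weights.
\end{proof}

\begin{lemma}\label{lem:value}
The optimal value of $\LP(H,\omega)$ never decreases during the algorithm.
\end{lemma}

\begin{proof}
Step~1 keeps an optimal solution, and Step~2 does not change the program. Consider Step~3, and let $H'$ be the network that it produces.

Choose a positive integer $M$ such that $Mx$ is integral. Taking $Mx_e$ copies of each arc $e$ gives an Eulerian multigraph. By \eqref{eq:cut} and Menger's theorem, it has $Mx[a]$ arc-disjoint paths from $s$ to $a$, for each $a\in N$. Apply Theorem~\ref{thm:split} at $v$, and divide the resulting multiplicities by $M$. Every arc created by splitting off is an arc of $H'$, so we obtain a nonnegative circulation $x'$ on $H'$. This circulation is used only in the analysis.

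Splitting off does not increase any in-degree. So $x'[s]\le1$, and $x'[a]\le x[a]$ for all $a\in N\setminus\{v\}$. Since the connectivities from $s$ are preserved,
\[
x'[U]\ge x[a]\ge x'[a]\qquad\text{for all }a\in U\subseteq N\setminus\{v\}.
\]
Thus $x'$ is feasible. Taking $U=\{a\}$ shows that $x'[a]=x[a]$ for all $a\in N\setminus\{v\}$.

The only change in the objective is that the weight $\omega(v)$ has moved to $u$. It used to be multiplied by $x[v]$. It is now multiplied by $x[u]$ if $u\ne s$, and by $1$ if $u=s$. Both are at least $x[v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a path in $G$ that starts at $r$. In the initial network, $P$ extends to a cycle through $s$. The incidence vector of this cycle is feasible, and its value is the weight of $P$. When the loop ends, $N$ is empty and the value of the program is $w(B(s))$. By Lemma~\ref{lem:value}, $w(B(s))$ is at least the weight of $P$.

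The only committed arc leaving $s$ is $(s,r)$. So by (I3), every vertex of $B(s)$ is reachable from $r$ in $(V,R\cap E)$. The output tree therefore contains $B(s)$, and it is ternary by (I1). Lemma~\ref{lem:terminate} bounds the running time.
\end{proof}

We remark that the weight of the tree is at least the value of the initial LP, for every choice of nonnegative weights. By the separating hyperplane theorem, every feasible solution $x$ of the initial LP therefore admits a distribution over ternary out-trees rooted at $r$ that contains each vertex $v$ with probability at least $x[v]$.

\subsection{Binary trees, walks and undirected graphs}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Let $\theta:=\log_3 2$. Theorem~\ref{thm:main} gives a ternary out-tree of size at least $k$. Starting at the root, keep only the two children with the largest subtrees, and recurse. We show by induction that a tree of size $m$ retains at least $m^\theta$ vertices.

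Let $a\ge b\ge c\ge0$ be the sizes of the subtrees of the children of the root, where a missing child has size zero. The expression $a^\theta+b^\theta-(a+2b)^\theta$ vanishes at $a=b$ and is nondecreasing in $a$. So the number of retained vertices is at least
\[
1+a^\theta+b^\theta\ge1+(a+b+c)^\theta\ge(1+a+b+c)^\theta=m^\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:walks}]
\mbox{}
\begin{enumerate}
\item Replace each vertex $v$ by copies $v^1,\dots,v^{b(v)}$. For every arc $(u,v)$, add all arcs $(u^i,v^j)$. Give weight $w(v)$ to $v^1$ and weight zero to the other copies. A walk that respects the bounds becomes a path of the same weight, if its $i$-th visit to $v$ uses $v^i$.

Apply Theorem~\ref{thm:main} for every root, and map the heaviest resulting tree back to $G$. Its image has out-degree at most $3b(v)$ at each $v$, and all its vertices are reachable from the image of the root. A search tree of the image is the required out-tree.

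\item Replace each edge by two opposite arcs. A tree $T^*$ with at least one edge has a closed walk that uses each of its edges once in each direction. Without its last step, this walk visits each vertex $v$ of $T^*$ exactly $\deg_{T^*}(v)$ times. A tree with one vertex is itself a walk. So the first part gives an out-tree at least as heavy as every tree that respects the bounds. Ignoring directions, its degree at $v$ is at most $3b(v)+1$.\qedhere
\end{enumerate}
\end{proof}

\section{Hardness results for DAGs}\label{sec:hard}

We reduce from the following problem.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
{\centering\textsc{SetCover}\par}
\smallskip
Given: A set $\Omega$ of $n$ elements and a family $\cS$ of nonempty subsets whose union is $\Omega$.

\smallskip
Goal: A smallest subfamily of $\cS$ whose union is $\Omega$.
}}
\end{center}

There is a constant $\gamma>0$ such that \textsc{SetCover} has no polynomial-time $(\gamma\ln n)$-approximation unless $\PP=\NP$ \cite{RS97,DS14}.

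Given an instance and an integer $1\le t\le|\cS|$, we build a gadget $D$ as follows.
\begin{enumerate}
\item Create a binary out-tree with $t$ leaves, called \emph{selectors}. Its root is the root of $D$.
\item For each $S\in\cS$, create a binary out-tree $Y_S$ with one leaf for each element of $S$. Add an arc from every selector to the root of $Y_S$.
\item Create an \emph{element vertex} for each $e\in\Omega$. For each $S$ containing $e$, add an arc to this vertex from the leaf of $Y_S$ that corresponds to $e$.
\end{enumerate}
For an integer $h\ge1$, the graph $D_h$ consists of $h$ layers of copies of $D$. The first layer is a single copy. For $i<h$, each element vertex in layer $i$ is identified with the root of a separate copy in layer $i+1$. Let $M$ be the number of vertices created so far. Finally, attach a path of $M$ new vertices to each of the $n^h$ element vertices in layer $h$, directed away from that vertex. The graph $D_h$ is a DAG, and its size is polynomial for fixed $h$.

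\begin{lemma}\label{lem:complete}
If $\Omega$ can be covered by $t$ sets, then $D_h$ has a binary out-tree of size at least $Mn^h$.
\end{lemma}

\begin{proof}
In every copy of $D$, assign the sets of the cover to distinct selectors, and assign each element to one set of the cover that contains it. The corresponding arcs give a binary out-tree of the copy that has all element vertices as leaves. The union of these trees and the attached paths is a binary out-tree.
\end{proof}

\begin{lemma}\label{lem:sound}
Given a $d$-ary out-tree of $D_h$ of size at least $Mn^h/c$, we can find in polynomial time at most $dt$ sets that cover at least $(2c)^{-1/h}\,n$ elements.
\end{lemma}

\begin{proof}
Let $T$ be the given tree, and consider one copy of $D$. We first show that the element vertices of this copy that lie in $T$ are covered by at most $dt$ sets. If the root of $T$ is an element vertex of this copy, or lies in one of its trees $Y_S$, then one set suffices. Otherwise, $T$ reaches each of these element vertices through a selector of this copy and then through some $Y_S$. The selectors have at most $dt$ children in $T$, and the corresponding sets form the required family.

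Let $m$ be the largest number of element vertices that $T$ contains in one copy, or let $m:=1$ if it contains none. By the previous paragraph, we can find at most $dt$ sets that cover at least $m$ elements. A copy can be entered only through its root. Going down one layer at a time, we see that $T$ meets at most $m^h$ of the attached paths. Hence
\[
Mn^h/c\le|V(T)|\le M+Mm^h\le2Mm^h,
\]
which gives $m\ge(2c)^{-1/h}\,n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that such an algorithm exists. Let $\eps:=\exp(-2d/\gamma)$, and choose a constant $h$ with $(2c)^{-1/h}\ge1-\eps$. Consider a \textsc{SetCover} instance with optimum $t$; we try all values of $t$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, running the algorithm on $D_h$ gives at most $dt$ sets that leave at most $\eps n$ elements uncovered.

The uncovered elements can again be covered by $t$ sets, so we repeat the procedure on them. All elements are covered after at most $1+\ln n/\ln(1/\eps)$ rounds. The total number of sets used is at most
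\[
dt\Bigl(1+\frac{\gamma\ln n}{2d}\Bigr)=\Bigl(d+\frac{\gamma}{2}\ln n\Bigr)t.
\]
This is at most $(\gamma\ln n)\,t$ once $n$ exceeds a constant, and smaller instances can be solved exactly. Hence $\PP=\NP$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We showed that three children per vertex suffice to match the longest path of any digraph in polynomial time, and that no constant number of children suffices to come within a constant factor of the maximum binary tree. We close with three questions.

\medskip\noindent\textbf{Two children.}
Can one efficiently find a binary out-tree that is at least as large as the longest path? Corollary~\ref{cor:binary} gives size $k^{0.63}$. In our count, the third child pays for the term $\ell_2$ in \eqref{eq:count}, so an improvement along these lines would need an operation that removes the links that are not plain.

\medskip\noindent\textbf{Walks instead of trees.}
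In a digraph with a path of size $k$, can one efficiently find a walk that visits $\Omega(k)$ distinct vertices and visits no vertex more than a constant number of times? The arcs by which such a walk first enters its vertices form an out-tree of constant degree, so this is a stronger requirement than ours. For Hamiltonian digraphs, such a walk can be obtained from the method of An, Kleinberg and Shmoys \cite{AKS21} together with the recent construction of thin trees \cite{OAI26}.

\medskip\noindent\textbf{Costs.}
Suppose that arcs have costs and that the benchmark path must respect a budget. Can the tree be kept within a constant factor of the budget, with constant degree? Our algorithm commits arcs whose LP value may be very small, so it gives no bound on the cost.

\end{document}
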